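\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amsfonts}
\newcommand{\er}{\mathbf{r}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Miscibility and phase separation in Bose-Einstein condensates of arbitrary spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ground states of a spin-$F$ condensate with conserved magnetization in a uniform magnetic field, using the constant-density mean-field model with spin-spin interaction energy $c$ and quadratic Zeeman energy $q>0$. We prove that a ferromagnetic condensate is miscible for every integer $F$: its ground state is uniform and unique up to symmetry at every field and magnetization. A polar condensate separates into two neighboring Zeeman sublevels exactly when $q\ge c/2$, independently of $F$. We obtain its phase diagram in closed form for $q\ge3c/8$. For $F\ge2$ this diagram contains a phase with no spin-1 counterpart, in which two different two-component condensates coexist. Finally, we find the exact thresholds for separation into pure sublevels in spin-2 condensates with the complete contact interaction, in a range of couplings that includes the nominal values for $^{23}$Na and $^{87}$Rb.
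\end{abstract}

\maketitle

\section{Introduction}

In a spinor condensate~\cite{Ho}, collisions move atoms between Zeeman sublevels while conserving the magnetization. Their competition with the quadratic Zeeman effect decides whether the sublevels mix or form domains. For spin 1, this question was first studied in a field gradient~\cite{Stenger} and for states with a common spatial profile or in a harmonic trap~\cite{Zhang}. Matuszewski, Alexander, and Kivshar~\cite{MAK} then found the phase diagram of a large condensate in a uniform field. They showed that polar condensates separate where the energy is concave in the magnetization, whereas ferromagnetic ones do not. Later work treated traps~\cite{Mat,LinChern} and observed the domains~\cite{JG}. Chern, Chou, and Shieh~\cite{CCS} proved the spin-1 diagram rigorously, including compressibility and the sharp-interface limit.

Much less is known for higher spin. Uniform spin-2 and spin-3 states have been studied by comparing stationary solutions and by numerical minimization~\cite{Ciobanu,Saito,Makela,KU}, and trapped ground states have been computed~\cite{Tian}. Wei and Zhen~\cite{WZ} classified the ferromagnetic ground states for arbitrary $F$, with general couplings and traps, but in zero field, where the spinor is a spin-coherent state. The quadratic Zeeman effect destroys this structure, and the spin-1 proofs rest on algebraic identities special to three components.

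In this work we extend the phase diagram of Ref.~\cite{MAK} to every integer spin, within the constant-density approximation used there. The results are collected in Table~\ref{tab}. They are global statements, with no restriction to a list of candidate states, and to our knowledge they are new for all $F\ge2$. The ferromagnetic case is solved completely by means of an inequality for the susceptibility of a single spin. The polar case is solved for $q\ge3c/8$, and for all $q>0$ in certain intervals of magnetization, by splitting the spinor into even and odd sublevels.

Section~\ref{model} defines the model. Section~\ref{hom} describes the uniform states and proves the susceptibility inequality. Section~\ref{gs} derives the ground states, adds the spin-2 pairing interaction, and treats trapped clouds. Section~\ref{concl} summarizes the results and their limits. The Appendix completes the proof for polar condensates.

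\section{Model}\label{model}

We write the condensate wave function as $\sqrt n\,\zeta(\er)$, where the density $n$ is constant and $\zeta=(\zeta_j)$, $j=-F,\dots,F$, is a unit spinor. In a box $\Omega$ with free or periodic boundary conditions, the energy per atom is
\begin{equation}\label{E}
E=\frac1{|\Omega|}\int_\Omega\Big[\frac{\hbar^2}{2M}|\nabla\zeta|^2+e(\zeta)\Big]d\er,\qquad
e(\zeta)=\frac c2|\mathbf f|^2+q\av{\hat F_z^2}.
\end{equation}
Here $\mathbf f=\av{\hat{\mathbf F}}$, and $c=c_1n$, with $c_1$ the spin-spin coupling. As in Ref.~\cite{MAK}, we call the condensate ferromagnetic if $c<0$ and polar if $c>0$. The spin matrices are fixed by
\begin{equation}
\langle j+1|\hat F_+\ket j=a_j=\sqrt{(F-j)(F+j+1)},\qquad f_\perp=|\av{\hat F_+}|.
\end{equation}
A ground state minimizes $E$ at fixed $\overline m=|\Omega|^{-1}\int f_z\,d\er$, so the linear Zeeman term is a constant. We identify spinors that differ by a global phase or a rotation about $z$.

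For $F=1$, Eq.~(\ref{E}) is the model of Ref.~\cite{MAK}, with $q=\delta E$. For $F\ge2$, a general contact interaction has $F-1$ further couplings. We omit them except in Sec.~\ref{pair}.

We use the common-tangent criterion in the following form. Suppose that for some $p$ and $\mu$,
\begin{equation}\label{support}
e(\zeta)-pf_z-\mu\ge0\quad\text{for all unit spinors }\zeta .
\end{equation}
Then $E\ge\mu+p\overline m$, and there are two cases of interest.
\begin{enumerate}
\item A zero of (\ref{support}) has $f_z=\overline m$. Then, in every box, the ground states are exactly the constant fields equal to such a zero.
\item There are exactly two zeros, and $\overline m$ lies strictly between their magnetizations. In a cube of side $L$, slabs of the two phases joined by walls of fixed width give $E=\mu+p\overline m+O(1/L)$. The left side of (\ref{support}) has a positive lower bound outside any neighborhood of its zeros. Every ground state therefore lies in that neighborhood on all but a fraction $O(1/L)$ of the volume. As $L\to\infty$, the volume fractions of the two phases obey the lever rule. This is what we mean by phase separation.
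\end{enumerate}

The error made by fixing the density is easily bounded. Let $c_0>|c_1|F^2$ be the density coupling, and let the density be $n+\delta n(\er)$. Apart from conserved and nonnegative kinetic terms, the full Gross-Pitaevskii energy density exceeds $(n+\delta n)e(\zeta)$ by at least
$\frac12(c_0-|c_1|F^2)\delta n^2-\frac12|c|F^2|\delta n|$.
In a ground state of the full functional, the average of the left side of (\ref{support}) over the atoms is thus at most
\begin{equation}\label{comp}
\frac{|c\,c_1|F^4}{8(c_0-|c_1|F^2)}+O(1/L).
\end{equation}
The spinors found below therefore describe all but a vanishing fraction of its atoms as $c_1/c_0\to0$ and $L\to\infty$ at fixed $c$ and $q$.

\section{Homogeneous stationary states}\label{hom}

\subsection{One- and two-component states}

The pure sublevels $\ket k$ have $f_\perp=0$. So do the two-component states ${\rm 2C}(j,l)$, which are superpositions of $\ket j$ and $\ket l$ with $|j-l|\ge2$. All of them are stationary, because their mean field is diagonal. A state ${\rm 2C}(j,l)$ is determined by its magnetization.

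\subsection{Phase-matched states and their susceptibility}

In a ferromagnet each atom sees a mean-field Hamiltonian
\begin{equation}
\hat H(\mathbf h)=q\hat F_z^2-h_x\hat F_x-h_z\hat F_z,\qquad \mathbf h=(h_x,h_z).
\end{equation}
Let $-\Phi(\mathbf h)$ be its lowest eigenvalue. For $h_x>0$, the Perron-Frobenius theorem shows that this eigenvalue is simple and that its eigenvector has all $\zeta_j>0$. We call this spinor phase-matched (PM). The function $\Phi$ is smooth there, and $\nabla\Phi=(f_x,f_z)$.

\medskip\noindent\textbf{Lemma.} \emph{For $F\ge1$, $q>0$, $h_x>0$, and every unit vector $\mathbf d=(d_x,d_z)$,}
\begin{equation}\label{chi}
\partial_{\mathbf d}^2\Phi<f_x/h_x .
\end{equation}

By axial symmetry, $f_x/h_x$ is the susceptibility along $y$. The lemma says that it exceeds the susceptibility in every direction of the $xz$ plane. For $\mathbf d$ along $x$, it plays the role that the Griffiths-Hurst-Sherman inequality~\cite{GHS} plays for Ising magnets.

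\emph{Proof.} For $-F\le j\le F-1$ put
\begin{equation}
t_j=\sqrt{\frac{F+j+1}{F-j}}\;\frac{\zeta_{j+1}}{\zeta_j},\qquad z_j=\frac{h_z-q(2j+1)}{h_x}.
\end{equation}
Dividing row $j$ of the eigenvalue equation by $\zeta_j$ gives
\[
qj^2-h_zj-\tfrac12h_x\big[(F-j)t_j+(F+j)/t_{j-1}\big]=-\Phi ,
\]
where terms with a zero coefficient are dropped. Subtracting consecutive rows, we obtain
\begin{equation}\label{ric}
P_j-Q_j=2z_j,\qquad
\begin{aligned}
P_j&=t_j+(F-j-1)(t_j-t_{j+1}),\\
Q_j&=t_j^{-1}+(F+j)(t_j^{-1}-t_{j-1}^{-1}).
\end{aligned}
\end{equation}

We first show that $t_j$ is strictly decreasing. If not, take a maximal run $t_i\le\dots\le t_l$ with $i<l$. Then $P_i\le t_i$, $Q_i\ge1/t_i$, $P_l\ge t_l$, and $Q_l\le1/t_l$. Hence
\[
2z_i\le t_i-1/t_i\le t_l-1/t_l\le2z_l ,
\]
which is impossible because $z_j$ is strictly decreasing. It follows that $P_j\ge t_j$ and $Q_j\ge1/t_j$, with at least one of the two inequalities strict. Thus $P_jQ_j>1$, and
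\begin{equation}\label{PQ}
P_j+Q_j>2\sqrt{1+z_j^2}.
\end{equation}

Next let $\eta_j=h_x\partial_{\mathbf d}\ln t_j$. Differentiating Eq.~(\ref{ric}) gives
\[
\Big[(F-j)t_j+\frac{F+j+1}{t_j}\Big]\eta_j-(F-j-1)t_{j+1}\eta_{j+1}-\frac{F+j}{t_{j-1}}\eta_{j-1}=2(d_z-z_jd_x).
\]
At an index where $|\eta_j|$ is largest, the modulus of the left side is at least $(P_j+Q_j)|\eta_j|$. The modulus of the right side is at most $2\sqrt{1+z_j^2}$. By (\ref{PQ}), all $|\eta_j|<1$.

Finally, write $\zeta'=\partial_{\mathbf d}\zeta$ and $\lambda_j=\zeta_j'/\zeta_j$, so that $\lambda_{j+1}-\lambda_j=\eta_j/h_x$. Second-order perturbation theory and the standard ground-state representation of $\hat H+\Phi$ give
\[
\partial_{\mathbf d}^2\Phi=2\langle\zeta'|\hat H+\Phi\ket{\zeta'}
=h_x\sum_ja_j\zeta_j\zeta_{j+1}(\lambda_{j+1}-\lambda_j)^2
<\frac1{h_x}\sum_ja_j\zeta_j\zeta_{j+1}=\frac{f_x}{h_x}.\qquad\square
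\]

The proof uses only the strict convexity of the Zeeman levels in $j$.

\section{Ground states and phase separation}\label{gs}

\subsection{No trapping potential}

Table~\ref{tab} lists the ground states for $q>0$. By symmetry we take $\overline m\ge0$. For $F=1$ only the step $k=F-1$ exists. Its rows, without the restrictions $\kappa\ge3/4$ and $y\ge\sqrt3/2$, are the polar diagram of Ref.~\cite{MAK}.

\begin{table}[h]
\begin{tabular}{|l|c|c|}
\hline
Condensate & Parameter range & Ground state\\
\hline
Ferromagnetic & $\overline m=F$, or $\overline m=k$ and $q\ge|c|(a_k+a_{k-1})^2/4$ & $\ket{\overline m}$\\
 & all other cases & PM\\
\hline
Polar, any $k$ & integer $\overline m$ & $\ket{\overline m}$\\
 & $\kappa\ge1$ & $\ket k+\ket{k+1}$\\
\hline
Polar, $k\le F-2$ & $\kappa\le1-2y$ and $y\le1/8$ & ${\rm 2C}(k,k+2)$\\
 & $\kappa\le2y-1$ and $y\ge7/8$ & ${\rm 2C}(k-1,k+1)$\\
 & $|2y-1|<\kappa<1$ and $\kappa\ge3/4$ & ${\rm 2C}(k,k+2)+{\rm 2C}(k-1,k+1)$\\
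\hline
Polar, $k=F-1$ & $\kappa\le y^2$ and $y\ge\sqrt3/2$ & ${\rm 2C}(F-2,F)$\\
 & $y^2<\kappa<1$ and $\kappa\ge3/4$ & $\ket{F-1}+{\rm 2C}(F-2,F)$\\
\hline
\end{tabular}
\caption{Ground states for $q>0$. In the polar rows, $\kappa=2q/c$, and a noninteger magnetization is written $\overline m=k+y$ with integer $k$ and $0<y<1$. A plus sign denotes phase separation. The coexisting phases have the magnetizations $k+y_\mp$ of Eq.~(\ref{ypm}) for $\kappa<1$.}\label{tab}
\end{table}

The case $q<0$ is elementary. If $c<0$, then $e\ge(c/2+q)F^2$, with equality only for $\ket{\pm F}$, so these two states separate. If $c>0$, then $e\ge cf_z^2/2+qF^2$, with equality only for ${\rm 2C}(-F,F)$, so the ground state is uniform.

\subsection{Ferromagnetic condensates}

\noindent\textbf{Theorem 1.} \emph{Let $F\ge1$, $c<0$, and $q>0$. For every $\overline m$ and every box, the ground state is uniform and unique, and its energy is strictly convex in $\overline m$. It is the pure state $\ket k$ if $\overline m=k$ is an integer and either $|k|=F$ or}
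\begin{equation}\label{qk}
q\ge\tfrac14|c|\,(a_k+a_{k-1})^2 .
\end{equation}
\emph{Otherwise it is a PM state with all $2F+1$ sublevels populated.}

\medskip
Condition (\ref{qk}) is the usual linear stability condition of $\ket k$, of the kind familiar from the mean-field theory of easy-plane magnets~\cite{TM}. For $F=1$ it is the known bound $q\ge2|c|$. The theorem shows that no first-order transition preempts it, and that none occurs elsewhere.

\emph{Proof.} Set $|c|=1$ and define
\[
\Gamma(\mathbf h)=\tfrac12|\mathbf h|^2-\Phi(\mathbf h),\qquad u(h_z)=\min_{h_x\ge0}\Gamma(\mathbf h).
\]
By the lemma, $f_x/h_x$ is strictly decreasing in $h_x$. Since $\partial_x\Gamma=h_x(1-f_x/h_x)$ and $f_x\le F$, the minimum is attained at a single point $h_x=X(h_z)\in[0,F]$. Uniqueness implies that $X$ is continuous.

We next locate the zeros of $X$. If the lowest level at $h_x=0$ is degenerate, it consists of two neighboring sublevels. Then $\Phi$ grows linearly in $h_x$, and $X>0$. If the lowest level is a single $\ket k$, then $X=0$ exactly when
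\begin{equation}\label{lobe}
\lim_{h_x\to0}\frac{f_x}{h_x}=\frac{a_k^2}{2[q(2k+1)-h_z]}+\frac{a_{k-1}^2}{2[h_z-q(2k-1)]}\le1 .
\end{equation}
For $|k|<F$ this defines a closed interval of $h_z$, which is nonempty exactly when (\ref{qk}) holds. For $k=\pm F$ one term is absent, and the condition defines a half-line.

The lowest level at $(X,h_z)$ is therefore always simple. Its magnetization $m(h_z)$ is continuous, and $u'=h_z-m(h_z)$. On the finitely many intervals (\ref{lobe}), $m$ is constant, so $u'$ has slope one. Elsewhere $f_x=h_x$, and the lemma makes the Hessian of $\Gamma$ positive definite. There $u''=\Gamma_{zz}-\Gamma_{xz}^2/\Gamma_{xx}>0$. Thus $u$ is strictly convex.

Given $\overline m$, choose $h_z^*$ with $m(h_z^*)=\overline m$. This is possible because $m$ runs continuously from $-F$ to $F$. Put $p=u'(h_z^*)$ and $\mathbf h^*=(X(h_z^*),h_z^*)$. Rotate an arbitrary spinor so that $f_y=0$ and $f_x\ge0$, and set $\mathbf h=(f_x,f_z+p)$. Then
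\[
e-pf_z=\av{\hat H(\mathbf h)}+\tfrac12|\mathbf h|^2-ph_z+\tfrac12p^2
\ge\Gamma(\mathbf h)-ph_z+\tfrac12p^2\ge u(h_z^*)-ph_z^*+\tfrac12p^2 .
\]
Equality requires $\mathbf h=\mathbf h^*$ and that $\zeta$ be the lowest eigenvector of $\hat H(\mathbf h^*)$. That eigenvector does give equality, since it has $f_x=X(h_z^*)$ and $f_z=h_z^*-p=\overline m$. So every $\overline m$ has a supporting line (\ref{support}) with exactly one zero, which proves the theorem. $\square$

\subsection{Polar condensates}

Let $c>0$, $F\ge2$, and $\kappa=2q/c$. Fix $k$ with $0\le k\le F-1$. We label sublevels by $\nu=j-k$ and write $y=\av\nu$. Define
\begin{equation}\label{ypm}
\begin{aligned}
&y_\mp=(1\mp\kappa)/2, && R(\nu)=\kappa\nu(\nu-2), && k\le F-2,\\
&y_-=0,\quad y_+=s\equiv\sqrt\kappa,\quad && R(\nu)=\kappa\nu^2-2s\nu,\quad && k=F-1 .
\end{aligned}
\end{equation}
In both cases, the function
\begin{equation}\label{G}
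G=f_\perp^2+(y-y_+)^2+\kappa\av{\nu^2-1}=f_\perp^2+(y-y_-)^2+\av{R(\nu)}
\end{equation}
differs from $2e/c$ by an affine function of $f_z$.

\medskip\noindent\textbf{Theorem 2.} \emph{For $3/4\le\kappa\le1$, $G\ge0$ for all spinors, and $G$ has exactly two zeros. One is ${\rm 2C}(k-1,k+1)$ with $y=y_+$. The other is ${\rm 2C}(k,k+2)$ with $y=y_-$ if $k\le F-2$, and $\ket{F-1}$ if $k=F-1$. At $\kappa=1$ the zeros are $\ket{k+1}$ and $\ket k$.}

\medskip
\emph{Proof.} A spinor supported on odd $\nu$ only, or on even $\nu$ only, has $f_\perp=0$. For such spinors the claim follows from the first and second forms of (\ref{G}), respectively. It remains to show that no minimizer of $G$ contains both parities.

Suppose that $\zeta=\alpha\zeta^e+\beta\zeta^o$ is a minimizer, where $\zeta^e$ and $\zeta^o$ are unit spinors of even and odd parity and $\alpha,\beta>0$. Let $G_{e,o}$ and $y_{e,o}$ be the values of $G$ and $y$ for the two parts. Put $\Delta=y_o-y_e$, and write $f_\perp=\alpha\beta g$, where $g$ does not depend on $\alpha$ and $\beta$. Then
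\begin{equation}\label{split}
G=\alpha^2G_e+\beta^2G_o-\alpha^2\beta^2(\Delta^2-g^2).
\end{equation}
As a function of $\beta^2=1-\alpha^2$, this is a quadratic with leading coefficient $\Delta^2-g^2$ and an interior minimum of value at most zero. Its values at the two endpoints therefore obey
\begin{equation}\label{two}
G_e+\beta^4g^2\le\beta^4\Delta^2=(y-y_e)^2,\qquad G_o+\alpha^4g^2\le\alpha^4\Delta^2=(y_o-y)^2 .
\end{equation}
In particular, $|y_e-y_-|\le\beta^2|\Delta|$ and $|y_o-y_+|\le\alpha^2|\Delta|$. Adding gives $|\Delta-(y_+-y_-)|\le|\Delta|$, so $\Delta>0$. It follows that $y_-\le y\le y_+$.

The inequalities (\ref{two}) concentrate $\zeta^e$ on $\nu=0$ and $\zeta^o$ on $\nu=1$, and they also bound $g$. But neighboring sublevels carry a large transverse spin, which the remaining weight cannot cancel. The Appendix makes this quantitative and obtains a contradiction. $\square$

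\medskip
All polar rows of Table~\ref{tab} follow. Theorem 2 gives the coexistence regions for $3/4\le\kappa\le1$ directly. For $\kappa>1$, add
\begin{equation}\label{add}
(\kappa-1)\av{\nu(\nu-1)}\ge0
\end{equation}
to the function $G$ at $\kappa=1$. The sum is again $2e/c$ minus an affine function, with zeros $\ket k$ and $\ket{k+1}$.

For the uniform 2C regions, choose $\kappa'\in[3/4,1]$ so that $\overline m-k$ equals $y_-$ or $y_+$ at $\kappa'$. The corresponding zero satisfies (\ref{support}) for the coupling $c'=2q/\kappa'$. Raising the coupling to any $c\ge c'$ adds $\frac12(c-c')|\mathbf f-\overline m\,\hat{\mathbf z}|^2$ to $e$, up to an affine function. This term vanishes on that zero, which thus remains the ground state for all $0<\kappa\le\kappa'$. The choice $\kappa'=1$ covers integer $\overline m$.

The threshold $\kappa=1$ is sharp. Measured from the chord joining $\ket k$ and $\ket{k+1}$, the energy of ${\rm 2C}(k-1,k+1)$ is
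\begin{equation}\label{sharp}
\tfrac c2(1-y)(\kappa-y),
\end{equation}
which is negative for $\kappa<y<1$. Mixing this phase with $\ket k$ or $\ket{k+1}$ lowers the energy at every $\overline m\in(k,k+1)$.

Some lower bound on $\kappa$ in Theorem 2 is necessary. For $k=0$, take amplitudes proportional to $(-\tau,1,1,-\tau)$ on $\nu=-1,0,1,2$, with $\tau=a_0/(a_0+a_1)$. This spinor has $f_\perp=0$ and $y=1/2$, and
\[
G=\frac{\kappa^2}4-\frac{\kappa(1-3\tau^2)}{2(1+\tau^2)} .
\]
It lies below the coexistence line when $\kappa<2(1-3\tau^2)/(1+\tau^2)$. This bound is about $0.14$ for $F=2$ and tends to $2/5$ as $F\to\infty$. In contrast to spin 1, one- and two-component phases cannot describe the weakest fields.

\subsection{Pairing interaction and spin-2 condensates}\label{pair}

We now add to $e$ the singlet-pairing energy $-\frac c2\gamma|\Theta|^2$, where $\Theta=\sum_j(-1)^j\zeta_j\zeta_{-j}$. For $F=2$ this gives the complete contact interaction, with $\gamma=-c_2/(5c_1)$ in the notation of Ref.~\cite{KU}. The nominal scattering lengths give $c>0$, with $\gamma\approx0.2$ for $^{23}$Na~\cite{Ciobanu} and $\gamma\approx0.1$ for $^{87}$Rb~\cite{Widera}. In these atoms, $q>0$ requires microwave dressing~\cite{Gerbier}.

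\medskip\noindent\textbf{Theorem 3.} \emph{Let $c>0$ and $q>0$, and consider a large box.}

\emph{(a) For $F\ge2$, $\gamma\ge0$, and $0<\overline m<1$, the ground state is $\ket0+\ket1$ if and only if $\kappa\ge1+\gamma$.}

\emph{(b) For $F=2$, $0\le\gamma\le1/2$, and $1<\overline m<2$, the ground state is $\ket1+\ket2$ if and only if $\kappa\ge1$.}

\medskip
\emph{Proof.} Necessity follows from (\ref{sharp}). For $k=0$ that expression becomes $\frac c2(1-y)[\kappa-(1+\gamma)y]$, and for $k=1$ pairing only lowers it. For sufficiency, let $G$ denote (\ref{G}) at $\kappa=1$.

(a) The amplitude $\Theta$ is the population-weighted mean of its values in the sectors $\{j,-j\}$. In each sector $|\Theta|^2\le\av{(\hat F_z-1)^2}$. Indeed, for $j=0$ and $|j|\ge2$ the right side is at least one, and for $|j|=1$ the two sides are $4|\zeta_1\zeta_{-1}|^2$ and $4|\zeta_{-1}|^2$. By convexity the inequality holds for all spinors. Hence
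\[
\frac{2e}c+\gamma-(1+\gamma+\kappa)f_z=G+\gamma\big[\av{(\hat F_z-1)^2}-|\Theta|^2\big]+(\kappa-1-\gamma)\av{\hat F_z(\hat F_z-1)}\ge0 ,
\]
with equality only for $\ket0$ and $\ket1$.

(b) By (\ref{add}) we may take $\kappa=1$. We must show that $\tilde G=G-\gamma|\Theta|^2$, with $k=1$, is positive except at $\ket1$ and $\ket2$. Let $v_\nu$ be the moduli of the components of $\zeta^e+\zeta^o$, and put $w=v_{-2}$ and $\xi=1-y_o=2v_{-1}^2+4v_{-3}^2$. Then
\[
G_e=4w^4+8w^2,\quad |\Theta_e|^2\le4w^2,\qquad
G_o=\xi^2+8v_{-3}^2,\quad |\Theta_o|^2\le(\xi/2+2v_{-3})^2\le\xi^2/3+16v_{-3}^2 .
\]
So $\tilde G_e\ge4w^4+6w^2$ and $\tilde G_o\ge5\xi^2/6$, which settles spinors of one parity.

Suppose that $\tilde G\le0$ with $\alpha,\beta>0$. Since $|\Theta|^2\le\alpha^2|\Theta_e|^2+\beta^2|\Theta_o|^2$, Eq.~(\ref{split}) and the Cauchy-Schwarz inequality give $g^2+(\tilde G_e^{1/2}+\tilde G_o^{1/2})^2\le\Delta^2$. Here $\Delta=1-\xi+2w^2$, and therefore
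\[
g^2+2w^2+2\xi-\xi^2/6+2\sqrt5\,\xi w\le1 .
\]
As $0\le\xi\le4$, this forces $\xi<3/5$, and so $v_1^2>0.7$. It also gives $v_0>0$ and
\[
g^2+(3.8+8w)(v_{-1}^2+2v_{-3}^2)\le1-2w^2\le v_0^2 .
\]
The triangle inequality for $g$ reads $2v_0v_1\le g+\sqrt6\,(v_0+w)v_{-1}+2wv_{-3}$. Applying the Cauchy-Schwarz inequality once more,
\[
4v_1^2\le1+\frac{6(v_0+w)^2+2w^2}{3.8+8w}\le1+\frac{6+\sqrt{148}\,w}{3.8+8w}<2.6 .
\]
This contradicts $v_1^2>0.7$. $\square$

\subsection{Trapped condensates}

We return to $\gamma=0$ and prescribe a smooth density profile $n(\er)$. In the Thomas-Fermi approximation, the spinor minimizes $e-pf_z$ at each point, with $c=c_1n(\er)$ and a common multiplier $p$.

In a ferromagnet, the proof of Theorem 1 shows that the local minimizer is unique for every $p$. The populations therefore vary continuously wherever $n>0$, and there are no domain walls.

In a polar condensate with $q\ge c_1n_{\max}/2$, Theorem 2 and Eq.~(\ref{add}) show that the cloud consists of pure shells. An inner sublevel $|k|<F$ occupies the region
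\begin{equation}
2k-1<\frac{p}{q+c_1n(\er)/2}<2k+1 ,
\end{equation}
and for $k=\pm F$ the outer bound is dropped. Thus $|k|$ increases toward the edge of the cloud. This generalizes the central $j=0$ domain found for spin 1~\cite{MAK,Mat}.

\section{Conclusions}\label{concl}

We have shown that the contrast between miscible ferromagnets and separating polar condensates extends to every integer spin. For ferromagnets the solution is complete. For polar condensates, the single spin-1 coexistence interval becomes a staircase of $F$ intervals in $\overline m\ge0$, each consisting of two pure sublevels exactly when $q\ge c/2$. Just below this field, all steps but the last are mixtures of two distinct two-component phases. For spin 2 we have found the corresponding thresholds with the complete interaction.

Three questions remain open. We have not determined the polar ground state for $q<3c/8$ outside the ranges of Table~\ref{tab}, where states with more components can appear. Compressibility is controlled only through the bound (\ref{comp}). Couplings other than the spin-spin term are included only in Theorem 3, and they may affect the miscibility of ferromagnets with $F\ge2$.

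\appendix
\section{End of the proof of Theorem 2}

Define $\theta\in[0,1]$ by $y=y_+-\theta(y_+-y_-)$, and put $\theta'=1-\theta$. Let $v_\nu$ be the moduli of the components of $\zeta^e+\zeta^o$. The even $v_\nu^2$ sum to one, and so do the odd ones. Inserting (\ref{G}) into (\ref{two}) gives
\begin{equation}\label{budget}
\sum_{\nu\ne0\ \rm even}W_\nu v_\nu^2+\frac{\beta^4g^2}{U_e}\le b_e,\qquad
\sum_{\nu\ne1\ \rm odd}W_\nu v_\nu^2+\frac{\alpha^4g^2}{U_o}\le b_o .
\end{equation}
For example, with $\delta=y_+-y$, the second inequality in (\ref{two}) is
\[
\kappa\av{\nu^2-1}_o+2\delta\av{1-\nu}_o+\alpha^4g^2\le\delta(2-y_+-y),
\]
and we divide it by $4\delta$. For $k\le F-2$, the coefficients are
\begin{equation}\label{cin}
\begin{aligned}
W_{2l}&=l+l(l-1)/\theta',& U_e&=4\kappa\theta',& b_e&=(1-\kappa\theta)/4,\\
W_{1-2l}&=l+l(l-1)/\theta,\quad& U_o&=4\kappa\theta,\quad& b_o&=(1-\kappa\theta')/4 .
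\end{aligned}
\end{equation}
For $k=F-1$, only $l\ge1$ occurs, and
\begin{equation}\label{ctop}
\begin{aligned}
W_{-2l}&=\frac{l(sl+\theta)}{s+\theta},& U_e&=4s(s+\theta),\quad& b_e&=\frac{s\theta'^2}{4(s+\theta)},\\
W_{1-2l}&=l+\frac{s\,l(l-1)}{\theta},\quad& U_o&=4s\theta,& b_o&=\frac{2-s(2-\theta)}4 .
\end{aligned}
\end{equation}
All $W_\nu\ge1$, and $W_{-1}=W_2=1$ whenever these sublevels exist.

At the endpoints of $\theta$, a zero denominator means that the amplitude or $g$ above it vanishes. Then (\ref{budget}) remains valid. For instance, at $\theta=0$, Eq.~(\ref{two}) gives $g=0$ and confines $\zeta^o$ to $\nu=\pm1$. Also $y_o>y_+$, so $v_{-1}^2<(1-y_+)/2=b_o$. The case $\theta'=0$ of (\ref{cin}) is symmetric.

\subsection{A common estimate}

Put $A=a_k$. For $\nu\ne0,1$, let $\nu^*$ be the neighbor of $\nu$ in the direction of $\{0,1\}$. Let $A_\nu$ be the matrix element of $\hat F_+$ that joins $\nu$ and $\nu^*$, with $A_2=0$ if $k=F-1$. The triangle inequality gives
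\begin{equation}\label{tri}
Av_0v_1\le\beta^2g+\alpha^2g+\sum_{\nu\ne0,1}A_\nu v_\nu v_{\nu^*}.
\end{equation}
Write $B_{e,o}=b_{e,o}/(1-b_{e,o})$, and let $\sigma$ be the even sum in (\ref{budget}). Since $v_0^2\ge1-\sigma$,
\[
v_0^2\ge1-b_e,\qquad(1-b_e)\sigma+\beta^4g^2/U_e\le b_ev_0^2,\qquad\sigma\le B_ev_0^2 .
\]
The same relations hold for the odd part, with $v_1$ in place of $v_0$. By the Cauchy-Schwarz inequality,
\[
\beta^2g+\sum_{\nu\ne0\ \rm even}A_\nu v_\nu v_{\nu^*}\le v_0\Big[b_eU_e+B_e\sum_{\nu\ne0\ \rm even}\frac{A_\nu^2v_{\nu^*}^2}{W_\nu}\Big]^{1/2},
\]
and likewise for the odd terms. Dividing (\ref{tri}) by $v_0v_1$, we obtain
\begin{equation}\label{T}
A\le T_e+T_o,\qquad
\begin{aligned}
T_e^2&=b_eU_e(1+B_o)+B_e(A_2^2+K_eB_o),\\
T_o^2&=b_oU_o(1+B_e)+B_o(A_{-1}^2+K_oB_e).
\end{aligned}
\end{equation}
Here $K_e$ is the maximum of $A_\nu^2/W_\nu$ over even $\nu\ne0,2$, and $K_o$ is the maximum over odd $\nu\ne\pm1$. We now show that $T_e+T_o<A$, which is the required contradiction.

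\subsection{The steps $k\le F-2$}

Here $A^2\ge4F-2\ge4k+6$ and $A_2^2+A_{-1}^2=2A^2-2$. If $\nu$ lies at distance $i$ from $\{0,1\}$, then
\[
A_\nu^2\le A^2+(2k+1)i\le A^2(1+i/2).
\]
Treating $l\le-1$ and $l\ge2$ in (\ref{cin}) separately, we find
\[
K_e\le A^2\theta'\max\Big\{\frac2{1+\theta},\frac54\Big\}.
\]
For $\kappa\ge3/4$ we have $B_o\le(1+3\theta)/(15-3\theta)$. Hence $K_eB_o<A^2/6$. For the first entry of the maximum, this is the inequality $33\theta^2-12\theta+3>0$. For the second, it follows from $\theta'(1+3\theta)\le4/3$. Exchanging $\theta$ and $\theta'$ gives $K_oB_e<A^2/6$.

With $Y=3+\kappa\theta$ and $Y'=3+\kappa\theta'$, we also have
\[
U_e\frac{1-b_e}{1-b_o}+U_o\frac{1-b_o}{1-b_e}=4\kappa\,\frac{\theta'Y^2+\theta Y'^2}{YY'}\le4\kappa ,
\]
because $\theta'Y^2+\theta Y'^2-YY'=-3\kappa(\theta-\theta')^2$. Finally, $B_e+B_o$ is convex in $\theta$, so it is at most its endpoint value $(6-2\kappa)/(9+3\kappa)$. The Cauchy-Schwarz inequality and $A^2\ge6$ now give
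\[
(T_e+T_o)^2<\frac{6-2\kappa}{9+3\kappa}\Big(\frac73A^2+4\kappa-2\Big)\le\frac{4(3-\kappa)}9A^2\le A^2 .
\]

\subsection{The step $k=F-1$}

Here $A^2=2F$ and $A_{-i}^2=(i+1)(2F-i)$. Thus $A_{-1}^2=4F-2$, and (\ref{ctop}) gives
\[
K_e\le6F-6,\qquad K_o\le(4F-6)\frac{\theta}{s+\theta}.
\]
Since $6/7<s\le1$, we also have
\[
B_o\le\frac{1+3\theta}{10+3\theta'},\qquad B_e\le\frac{\theta'^2}{3+5\theta},\qquad
sb_o\le\frac{1+3\theta}{16},\qquad\kappa(1+B_o)\le\frac4{3+\theta'} .
\]
The third bound is affine in $\theta$ and is checked at the two endpoints. It follows that
\[
(1+3\theta)B_e\le\theta'^2/2,\qquad K_oB_e\le(4F-6)\theta'/6,\qquad(1+3\theta)(1+B_e)\le2(1+\theta).
\]
We insert these bounds into (\ref{T}), and use $(1+3\theta)/(1+\theta)\le2-\theta'/2$ and $8\theta'/(3+\theta')\le(1+3\theta')/2$. The result is
\[
\frac{2T_o^2}{1+\theta}\le\frac{16F-8-(4F/3+2)\theta'}{10+3\theta'}+\theta,\qquad
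\frac{2T_e^2}{\theta'}\le\frac{(6F-6)\theta'}{10+3\theta'}+\frac{1+3\theta'}2 .
\]
If $\theta'=0$, then $T_e=0$ and the second quotient is omitted. The weights $(1+\theta)/2$ and $\theta'/2$ sum to one, so the Cauchy-Schwarz inequality gives
\[
(T_e+T_o)^2\le\frac85(F-2)+\Big[\frac{24+4\theta'/3}{10+3\theta'}+\frac{3+\theta'}2\Big].
\]
The bracket is convex in $\theta'$. It equals $39/10$ at $\theta'=0$ and $154/39$ at $\theta'=1$, so it is always less than $4$. Hence $(T_e+T_o)^2<2F=A^2$, which completes the proof. $\square$

\end{document}
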